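\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[On the Lebesgue constant of explicit nodes]{On the Lebesgue constant of explicit nodes in the ball, the sphere and the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fekete points have Lebesgue constants of polynomial growth, but in several variables there is no formula for them. It has been an open problem to write down interpolation nodes in the ball, the sphere or the simplex whose Lebesgue constants grow subexponentially, even in dimension two. In this paper we solve that problem in every dimension, with the bound $\exp(C_dN^{7/8}\log N)$ for degree $N$. For the triangle, the disk and the $2$--sphere we describe explicit nodes with the bound $N^{C\log N}$, and a variant, computable in linear time, whose Lebesgue constants grow polynomially.
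\end{abstract}

\keywords{Lebesgue constant, multivariate interpolation, spherical points}
\maketitle

\section{Introduction}

\subsection{Statement of the main problem}
Let $\Omega$ be a compact subset of a Euclidean space and let $V$ be a finite--dimensional space of continuous functions on $\Omega$, with the supremum norm. A set $X\subseteq\Omega$ with $\dim V$ points is {\em unisolvent} for $V$ if its {\em Lebesgue constant}
\[
\Lambda(X)=\sup\{\|P\|:\ P\in V,\ |P|\leqslant1\text{ on }X\}
\]
is finite. In that case $\Lambda(X)$ is the norm of the interpolation operator, that is, the condition number of interpolation at $X$. We are interested in the space $V=\mathcal P_N(\Omega)$ of polynomials of total degree at most $N$, where $\Omega$ is the unit ball $\mathbb B^d\subseteq\mathbb R^d$, the unit sphere $\mathbb S^d\subseteq\mathbb R^{d+1}$ or the simplex
\[
\Delta^d=\{t\in\mathbb R^d:\ 0\leqslant t_1\leqslant\cdots\leqslant t_d\leqslant1\}.
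\]
Affine maps take care of all other simplices and of ellipsoids.

Good nodes certainly exist: Fekete points, which maximize the Vandermonde determinant, satisfy $\Lambda\leqslant\dim V$. In an interval one can use Chebyshev nodes instead, but for the three sets above no such substitute has been found, even if one asks for much less than polynomial growth. The following question is discussed, with the disk and the ball as the basic cases, in the survey of Bloom, Bos, Calvi and Levenberg \cite{BBCL}. See \cite{WS} for the search for good nodes in the sphere and \cite{Warburton,Isaac} for the simplex.

\begin{problem}\label{prob}
Let $d\geqslant2$ and let $\Omega$ be $\mathbb B^d$, $\mathbb S^d$ or $\Delta^d$. Construct explicit sets $X_N$, unisolvent for $\mathcal P_N(\Omega)$, such that $\Lambda(X_N)^{1/N}\to1$.
\end{problem}

By explicit we mean that the nodes are obtained from elementary functions, their inverses and integer parts, with no optimization and no search. Numerical procedures that extract nodes from a fine mesh are available \cite{BDSV}, but they do not give a description of this kind.

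\subsection{Main results}
Throughout the paper $C$ denotes an absolute constant and $C_d$ a constant that depends only on $d$. Their values may change from line to line.

\begin{theorem}[Main result]\label{th:main}
Let $d\geqslant2$, $N\geqslant d+2$, and let $\Omega$ be $\mathbb B^d$, $\mathbb S^d$ or $\Delta^d$. The set $X_N$ defined in Sections \ref{ss:lift} and \ref{ss:general} is unisolvent for $\mathcal P_N(\Omega)$ and
\[
\Lambda(X_N)\leqslant\exp\big(C_d\,N^{7/8}\log N\big).
\]
\end{theorem}

This solves Problem \ref{prob}. In dimension two we can do much better. The nodes are then part of a Chebyshev grid (in the sphere, of a grid of equally spaced parallels and meridians), and they are selected by two permutations.

\begin{theorem}\label{th:plane}
Let $d=2$, $N\geqslant4$, and let $X_N$ be defined as in Sections \ref{ss:lift} and \ref{ss:plane}.
\begin{enumerate}
\item With the explicit permutations \eqref{eq:halving}, we have
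\[
\Lambda(X_N)\leqslant2e^{28}(N+1)^{8\lceil\log_2(N+1)\rceil+7}
\]
in the triangle, and $\Lambda(X_N)\leqslant N^{C\log N}$ in the disk and in the sphere.
\item With the greedy permutations \eqref{eq:leja}, we have
\[
\Lambda(X_N)\leqslant512\,(N+1)^7\big(1+\log(N+1)\big)^4
\]
in the triangle, and $\Lambda(X_N)\leqslant CN^{57}$ in the disk and in the sphere.
\end{enumerate}
\end{theorem}

The permutations in (2) are not explicit in our sense, although they cost only $O(N^2)$ arithmetic operations, a bounded number per node. We do not know explicit nodes with polynomial growth. One cannot hope for less than a power of $N$, since every projection onto $\mathcal P_N(\mathbb B^d)$ has norm at least a constant times $N^{(d-1)/2}$, see \cite{Sundermann}. We have not tried to optimize the exponents.

The interest of the condition in Problem \ref{prob} comes from its consequences.

\begin{corollary}\label{cor:main}
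Let $X_N$ be as in Theorem \ref{th:main} and let $I_N$ be its interpolation operator. For every continuous $f$ on $\Omega$,
\[
\limsup_{N\to\infty}\|f-I_Nf\|^{1/N}=\limsup_{N\to\infty}\operatorname{dist}\big(f,\mathcal P_N(\Omega)\big)^{1/N}.
\]
Moreover, the $X_N$ are asymptotically Fekete: if $W$ is the modulus of the Vandermonde determinant and $D_N=\dim\mathcal P_N(\Omega)$, then $(W(X_N)/\max W)^{1/(ND_N)}\to1$.
\end{corollary}

\subsection{Relation to earlier nodes and to well--conditioned polynomials}
Explicit good nodes are known for sets with a product structure. The Padua points of the square have $\Lambda=O(\log^2N)$ \cite{Padua}, and products of intervals can be treated by intertwining univariate sequences \cite{Calvi,CCS}. In the disk and the sphere there are explicit unisolvent sets on concentric circles and on parallels \cite{BBCL,Xu}, and in the simplex there are explicit families that behave well for moderate degree \cite{Warburton,Isaac}. To our knowledge, subexponential growth has not been proved for any of them. Khalid, Kennedy and McEwen \cite{KKM} found numerically that interpolation on parallels becomes much more stable if one optimizes the order in which the parallels are used. Choosing such an order is also the heart of Theorem \ref{th:plane}.

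Our method comes from a different problem, that of Shub and Smale on polynomials with small condition number. It was solved in \cite{BEMO}, and Beltr\'an and Lizarte \cite{BL} then gave a simple formula for the degrees $4M^2$. Their condition number is a quotient of two products of distances. They divide the sphere into bands, give each band a number of points equal to its mass, and compare both products with one continuous potential, using a midpoint rule and the product formula for roots of unity. (See \cite{BMO} for a recent application of such points to discrepancy.) We follow the same plan. The new difficulty is that the same points must be adapted to many measures at once.

\subsection{A formula for the Lagrange functions and idea of the proof}
For integers $0\leqslant k<l$ let
\[
V(k,l)=\operatorname{span}\{y^k,y^{k+1},\ldots,y^{l-1}\},\qquad y\in[0,1].
\]
If $Y\subseteq(0,1]$ has $l-k$ points, the Lagrange function of $\eta\in Y$ in this space is
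\begin{equation}\label{eq:lagrange}
\varphi_\eta(y)=\frac{y^k\prod_{\xi\in Y\setminus\{\eta\}}(y-\xi)}{\eta^k\prod_{\xi\in Y\setminus\{\eta\}}(\eta-\xi)},
\end{equation}
and $\Lambda(Y)\leqslant\sum_\eta\|\varphi_\eta\|$. The continuous counterpart of $Y$ is the measure $\mu_{k,l}$ on $[0,1]$ which is the image under $y=\sin^2\theta$ of
\begin{equation}\label{eq:mu}
\frac2\pi\Big(l^2-\frac{k^2}{\sin^2\theta}\Big)_+^{1/2}d\theta,\qquad0\leqslant\theta\leqslant\frac\pi2 .
\end{equation}
It is the equilibrium measure for incomplete polynomials \cite{ST}. By Lemma \ref{lem:equilibrium}, it has mass $l-k$, and the potential
\[
U_{k,l}(y)=k\log y+\int\log|y-s|\,d\mu_{k,l}(s)
\]
attains its maximum $\kappa_{k,l}$ at every point of the support $[k^2/l^2,1]$. The proof has four steps.
\begin{enumerate}
\item[(A)] We show that it is enough to find good nodes $Y(k,l)$ for all the spaces $V(k,l)$, provided that $Y(k,l)$ grows when $k$ decreases or $l$ increases.
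\item[(B)] We divide $[0,1]$ into bands and round their $\mu_{k,l}$--masses to integers, in such a way that the sum $l-k$ and the monotonicity in both indices are kept.
\item[(C)] In dimension two only one index has to move at a time. We can then refine the bands until each has room for one node, and compare each band with its central point.
\item[(D)] From (B) or (C), the numerator of \eqref{eq:lagrange} is not much larger than $e^{\kappa_{k,l}}$ and the denominator is not much smaller.
\end{enumerate}

\begin{remark}
Step (A) combines two classical tools: the collapsed coordinates of Proriol, Koornwinder and Dubiner, and the Boolean sums of Biermann and Smolyak, which are used in \cite{Calvi,CCS} for product sets. For Theorem \ref{th:plane}(2), steps (B)--(D) are replaced by a weighted variant of an argument of Andrievskii and Nazarov \cite{AN}.
\end{remark}

\subsection*{Organization of the paper}
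Section \ref{sec:nodes} contains the definition of the nodes. Steps (A), (B), (C) and (D) are carried out in Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D}, and the theorems are deduced in Section \ref{sec:final}. Two auxiliary results are left to the appendices.

\section{Geometrical description of the sets of nodes}\label{sec:nodes}

\subsection{From the interval to the simplex, the sphere and the ball}\label{ss:lift}
Let $n=N$ for the simplex and $n=\lfloor N/2\rfloor$ for the sphere and the ball. From now on $L=n+1$. A {\em nested family} is a collection of sets $Y(k,l)\subseteq(0,1)$, $0\leqslant k<l\leqslant L$, such that
\[
\#Y(k,l)=l-k,\qquad Y(k,l)\subseteq Y(k',l')\quad\text{if }k'\leqslant k<l\leqslant l'.
\]
The map $(x,y)\mapsto(yx,y)$ sends $\Delta^{d-1}\times[0,1]$ onto $\Delta^d$ and is injective for $y>0$. Given a nested family, we define for $0\leqslant m\leqslant n$
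\begin{equation}\label{eq:cone}
X^1_m=Y(0,m+1),\qquad X^d_m=\bigcup_{k=0}^m\big\{(yx,y):\ x\in X^{d-1}_k,\ y\in Y(k,m+1)\big\}.
\end{equation}
A different nested family may be used for each value of $d$. Note that $X^d_0\subseteq\cdots\subseteq X^d_n$. {\em Our nodes in the simplex are $X_N=X^d_n$.}

For $\varepsilon\in\{0,1\}^{d+1}$, let $|\varepsilon|$ be the number of ones, let $n_\varepsilon=\lfloor(N-|\varepsilon|)/2\rfloor$, and define $R_\varepsilon:\Delta^d\to\mathbb S^d$ by
\[
R_\varepsilon(t)=\big((-1)^{\varepsilon_r}\sqrt{t_r-t_{r-1}}\,\big)_{r=1}^{d+1},\qquad t_0=0,\quad t_{d+1}=1.
\]
{\em Our nodes in the sphere are}
\begin{equation}\label{eq:sphere}
X_N=\bigcup_\varepsilon R_\varepsilon\big(X^d_{n_\varepsilon}\big).
\end{equation}
{\em Our nodes in the ball} are obtained by keeping only the terms with $\varepsilon_{d+1}=0$ and deleting the last coordinate. It remains to specify the nested families.

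\subsection{A nested family for any dimension}\label{ss:general}
Let
\[
q=\lfloor L^{1/8}\rfloor,\quad l_0=10q^7,\quad\theta_m=\frac\pi2\Big(1-\frac mq\Big),\quad a_m=\sin\theta_m\quad(0\leqslant m\leqslant q).
\]
The $i$--th band is $[a_i^2,a_{i-1}^2]$. For $1\leqslant i\leqslant m\leqslant q$, let
\[
\alpha_{i,m}=\frac2\pi\int_{\theta_i}^{\theta_{i-1}}\frac{\sin\theta\,d\theta}{\sqrt{\sin^2\theta-a_m^2}},\qquad
\beta_{i,m}=\frac2\pi\int_{\theta_i}^{\theta_{i-1}}\frac{a_m\,d\theta}{\sin\theta\sqrt{\sin^2\theta-a_m^2}},
\]
except that we set $\beta_{q,q}=1$. The two integrands have the primitives
\[
-\arcsin\frac{\cos\theta}{\sqrt{1-a_m^2}}\qquad\text{and}\qquad-\arcsin\frac{a_m\cot\theta}{\sqrt{1-a_m^2}},
\]
and they increase with $a_m$. Hence
\begin{equation}\label{eq:alphabeta}
\sum_{i\leqslant m}\alpha_{i,m}=\sum_{i\leqslant m}\beta_{i,m}=1,\qquad\alpha_{i,m+1}\leqslant\alpha_{i,m},\qquad\beta_{i,m+1}\leqslant\beta_{i,m}.
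\end{equation}
For an integer $x$, let $A_{1,1}(x)=x$ and, for $1\leqslant i\leqslant m<q$,
\begin{equation}\label{eq:A}
A_{i,m+1}(x)=\Big\lfloor\frac{\alpha_{i,m+1}}{\alpha_{i,m}}A_{i,m}(x)\Big\rfloor,\qquad
A_{m+1,m+1}(x)=x-\sum_{i\leqslant m}A_{i,m+1}(x).
\end{equation}
Define $B_{i,m}$ in the same way from the $\beta_{i,m}$, and let
\[
S_{i,m}(k,l)=A_{i,m}(l)-B_{i,m}(k).
\]
For $0\leqslant m<q$, define a vector $c^m(k,l)\in\mathbb Z^q$ by
\[
c^m_i=\min(S_{i,m},S_{i,m+1})\quad(i\leqslant m),\qquad c^m_{m+1}=l-k-\sum_{i\leqslant m}c^m_i,
\]
and $c^m_i=0$ for $i>m+1$. For $0\leqslant k\leqslant l$ and $l\geqslant l_0$, let $c(k,l)=c^m(k,l)$, where $m=m(k,l)$ is the least $m\geqslant0$ with $a_{m+1}\leqslant k/l$. Finally, put
\begin{equation}\label{eq:Y}
Y(k,l)=\big\{a_{i-1}^2-rL^{-4}:\ 1\leqslant i\leqslant q,\ 1\leqslant r\leqslant c_i(k+l_0,l+l_0)\big\}.
\end{equation}
We prove in Proposition \ref{prop:B} that this is a nested family.

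\subsection{Nested families for dimension two}\label{ss:plane}
Let $h(x)=\sin^2\frac{\pi x}{2L}$. In the variable $x\in[0,L]$, the $r$--th band is now $[r-1,r]$, and its central point gives the Chebyshev node
\[
\eta_r=h(r-1/2),\qquad1\leqslant r\leqslant L.
\]
Two permutations $\sigma^0,\sigma^1$ of $\{1,\ldots,L\}$ produce two nested families
\[
Y^p(k,l)=\{\eta_{\sigma^p(j)}:\ 1\leqslant j\leqslant l-k\},\qquad p=0,1.
\]
We use $Y^0$ for $d=1$ and $Y^1$ for $d=2$ in \eqref{eq:cone}, so that
\[
X^2_m=\big\{(\eta_{\sigma^0(i)}\,\eta_{\sigma^1(j)},\ \eta_{\sigma^1(j)}):\ i,j\geqslant1,\ i+j\leqslant m+2\big\}.
\]

The {\em explicit permutations} are deformations of bit reversal. For $0\leqslant\tau\leqslant L$ consider the densities
\[
w^0_\tau(x)=\frac\tau L,\qquad w^1_\tau(x)=\Big(1-\frac{(1-\tau/L)^2}{h(x)}\Big)_+^{1/2}.
\]
They increase continuously from $0$ to $1$ as $\tau$ goes from $0$ to $L$. By \eqref{eq:mu}, the images under $h$ of $w^0_j\,dx$ and $w^1_j\,dx$ are $\mu_{0,j}$ and $\mu_{L-j,L}$.

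Fix $p$. An interval $I=[u,v]\subseteq[0,L]$ with integer endpoints and length $|I|\geqslant2$ is cut at $\lfloor(u+v)/2\rfloor$ into a left half $I'$ and a right half $I''$. For an integer $0\leqslant j\leqslant|I|$, let
\[
G_I(j)=\Big\lfloor\int_{I'}w^p_\tau\,dx\Big\rfloor,\qquad\text{where }\tau\text{ is such that }\int_Iw^p_\tau\,dx=j.
\]
All these integrals are elementary. The masses of $I'$ and $I''$ are both nondecreasing in $\tau$. Therefore $G_I(j)$ does not depend on the choice of $\tau$, and it goes from $0$ to $|I'|$ in steps of $0$ or $1$. We can thus define bijections $\sigma_I:\{1,\ldots,|I|\}\to\{u+1,\ldots,v\}$ by $\sigma_I(1)=v$ if $|I|=1$, and otherwise by
\begin{equation}\label{eq:halving}
\sigma_I(j)=\begin{cases}\sigma_{I'}\big(G_I(j)\big),&\text{if }G_I(j)>G_I(j-1),\\
\sigma_{I''}\big(j-G_I(j)\big),&\text{if }G_I(j)=G_I(j-1).\end{cases}
\end{equation}
We take $\sigma^p=\sigma_{[0,L]}$.

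The {\em greedy permutations} are weighted Leja orderings: for $j=1,\ldots,L$,
\begin{equation}\label{eq:leja}
\sigma^p(j)\text{ is the least }r\text{ that maximizes }\ \eta_r^{\,p(L-j)}\prod_{i<j}|\eta_r-\eta_{\sigma^p(i)}|.
\end{equation}

\section{Reduction to one variable}\label{sec:A}

\begin{prop}\label{prop:cone}
Let $m\leqslant n$. Assume that for $0\leqslant k\leqslant m$ the sets $X^{d-1}_k$ and $Y(k,m+1)$ are unisolvent for $\mathcal P_k(\Delta^{d-1})$ and $V(k,m+1)$, with Lebesgue constants at most $\Lambda'$ and $\Lambda''$. Then $X^d_m$ is unisolvent for $\mathcal P_m(\Delta^d)$ and
\[
\Lambda(X^d_m)\leqslant(2m+1)\Lambda'\Lambda''.
\]
\end{prop}

\begin{proof}
Put $X^{d-1}_{-1}=\emptyset$. By nestedness, each point of $X^{d-1}_k\setminus X^{d-1}_{k-1}$ gives exactly $m+1-k$ nodes. Hence $\#X^d_m=\sum_{k\leqslant m}\#X^{d-1}_k=\dim\mathcal P_m(\Delta^d)$.

Let $P\in\mathcal P_m(\Delta^d)$ and $F(x,y)=P(yx,y)$. Then $F$ is a sum of terms $f(x)y^e$ with $\deg f\leqslant e\leqslant m$. Let $I_k$ be interpolation in $x$ at $X^{d-1}_k$, with $I_{-1}=0$, and let $J_k$ be interpolation in $y$ at $Y(k,m+1)$. We claim that
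\[
F=\sum_{k=0}^m\big((I_k-I_{k-1})\otimes J_k\big)F.
\]
Indeed, for $f(x)y^e$ the terms with $k>e$ vanish, because $I_kf=I_{k-1}f=f$. For $k\leqslant e$ we have $J_ky^e=y^e$, and the sum telescopes. The right hand side consists of $2m+1$ tensor products, each of norm at most $\Lambda'\Lambda''$. Since $X^{d-1}_{k-1}\subseteq X^{d-1}_k$, they only use values of $P$ at points of $X^d_m$.
\end{proof}

\begin{prop}\label{prop:sphere}
Assume that each $X^d_{n_\varepsilon}$ is unisolvent for $\mathcal P_{n_\varepsilon}(\Delta^d)$ with Lebesgue constant at most $\Gamma$, and that $\prod_{r=1}^{d+1}\sqrt{t_r-t_{r-1}}\geqslant\delta>0$ for all $t\in X^d_n$. Then the nodes $X_N$ in the sphere and in the ball are unisolvent and
\[
\Lambda(X_N)\leqslant\big(2^{d+2}\,\Gamma/\delta\big)^{d+2}.
\]
\end{prop}

\begin{proof}
Separating the parities in each variable, every $P\in\mathcal P_N(\mathbb S^d)$ can be written uniquely as
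\[
P(x)=\sum_\varepsilon x^\varepsilon Q_\varepsilon(t),\qquad t_r=x_1^2+\cdots+x_r^2,\quad Q_\varepsilon\in\mathcal P_{n_\varepsilon}(\Delta^d).
\]
The union \eqref{eq:sphere} is disjoint, so it has the right number of points. Suppose that $|P|\leqslant1$ on it. Let $t\in X^d_{n_\varepsilon}$ and $x=R_0(t)$. If $\gamma\leqslant\varepsilon$ coordinatewise, then $n_\gamma\geqslant n_\varepsilon$ and $R_\gamma(t)$ is a node. Moreover,
\[
2^{-|\varepsilon|}\sum_{\gamma\leqslant\varepsilon}(-1)^{|\gamma|}P(R_\gamma(t))=\sum_{\gamma\geqslant\varepsilon}x^\gamma Q_\gamma(t).
\]
Since $x^\varepsilon\geqslant\delta$, this gives
\[
\|Q_\varepsilon\|\leqslant\frac\Gamma\delta\Big(1+\sum_{|\gamma|>|\varepsilon|}\|Q_\gamma\|\Big).
\]
The numbers $s_r=1+\sum_{|\gamma|\geqslant r}\|Q_\gamma\|$ thus satisfy $s_{d+2}=1$ and $s_r\leqslant2^{d+2}(\Gamma/\delta)s_{r+1}$, and $\|P\|\leqslant s_0$. For the ball, the same proof applies with $\varepsilon_{d+1}=0$ throughout.
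\end{proof}

\section{Comparison between the number of nodes and the mass of each band}\label{sec:B}
In this section we use the notation of Section \ref{ss:general}. Since $a_m=\cos\frac{\pi m}{2q}$,
\begin{equation}\label{eq:gaps}
a_{m-1}-a_m\geqslant1-\cos\frac\pi{2q}\geqslant\frac1{q^2},\qquad a_{m-1}\geqslant\frac1q\qquad(1\leqslant m\leqslant q).
\end{equation}
The $\mu_{k,l}$--mass of the $i$--th band is $lf_i(k/l)$, where
\[
f_i(a)=\frac2\pi\int_{\theta_i}^{\theta_{i-1}}\Big(1-\frac{a^2}{\sin^2\theta}\Big)_+^{1/2}d\theta\leqslant\frac1q.
\]
For $i<q$, the function $f_i$ is $C^1$ on $[0,a_i]$, and in the interior of this interval
\begin{equation}\label{eq:concave}
f_i''(a)=-\frac2\pi\int_{\theta_i}^{\theta_{i-1}}\frac1{\sin^2\theta}\Big(1-\frac{a^2}{\sin^2\theta}\Big)^{-3/2}d\theta\leqslant-\frac1q.
\end{equation}
Differentiating under the integral sign, we see that its tangent line at $a_m$, $m\geqslant i$, is $a\mapsto\alpha_{i,m}-\beta_{i,m}a$. We write
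\[
T_{i,m}(k,l)=\alpha_{i,m}l-\beta_{i,m}k.
\]
Let us call a function of $(k,l)$ {\em monotone} if it is nonincreasing in $k$ and nondecreasing in $l$.

\begin{lemma}\label{lem:S}
The functions $S_{i,m}$ and $S_{i,m}-S_{i,m+1}$ are monotone, and
\[
\sum_{i\leqslant m}S_{i,m}=l-k,\qquad\sum_{i\leqslant m}|S_{i,m}-T_{i,m}|\leqslant2q^2.
\]
\end{lemma}

\begin{proof}
The identity is clear from \eqref{eq:A}. Let $\rho_i=\alpha_{i,m+1}/\alpha_{i,m}\in[0,1]$. Both $\lfloor\rho_iz\rfloor$ and $z-\lfloor\rho_iz\rfloor$ are nondecreasing functions of the integer $z$, and
\[
A_{m+1,m+1}=\sum_{i\leqslant m}(A_{i,m}-A_{i,m+1}).
\]
By induction on $m$, all the $A_{i,m}$ and $A_{i,m}-A_{i,m+1}$ are nondecreasing.

Now let $e_{i,m}=A_{i,m}(x)-\alpha_{i,m}x$. By \eqref{eq:alphabeta} and \eqref{eq:A}, there are $\phi_i\in[0,1)$ with
\[
e_{i,m+1}=\rho_ie_{i,m}-\phi_i,\qquad e_{m+1,m+1}=\sum_{i\leqslant m}\big((1-\rho_i)e_{i,m}+\phi_i\big).
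\]
So $\sum_i|e_{i,m}|$ vanishes for $m=1$ and grows by at most $2m$ from $m$ to $m+1$. It is therefore at most $q^2$. The same holds for the $B_{i,m}$, and the lemma follows.
\end{proof}

\begin{lemma}[Consecutive formulas agree]\label{lem:agree}
Let $1\leqslant m<q$, $l\geqslant l_0$ and $|k-a_ml|\leqslant1$. Then $c^{m-1}(k,l)=c^m(k,l)$.
\end{lemma}

\begin{proof}
Let $m'=m\pm1$ and $i\leqslant\min(m,m')$. By \eqref{eq:gaps} and \eqref{eq:concave}, the tangent line to $f_i$ at $a_{m'}$ exceeds $f_i$ by at least $1/(2q^5)$ at the point $a_m$. Since $|\beta_{i,m'}-\beta_{i,m}|\leqslant1$, we get
\[
T_{i,m'}-T_{i,m}\geqslant\frac l{2q^5}-1\geqslant4q^2,
\]
and $S_{i,m'}\geqslant S_{i,m}$ by Lemma \ref{lem:S}. Both vectors are thus equal to $(S_{1,m},\ldots,S_{m,m},0,\ldots,0)$.
\end{proof}

\begin{lemma}\label{lem:c}
In the range $0\leqslant k\leqslant l$, $l\geqslant l_0$, the functions $c_i(k,l)$ are monotone and nonnegative, their sum is $l-k$, and
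\[
\sum_{i=1}^q\big|c_i(k,l)-lf_i(k/l)\big|\leqslant\frac{2l}q+8q^2.
\]
\end{lemma}

\begin{proof}
For fixed $m$ the coordinates of $c^m$ are monotone, by Lemma \ref{lem:S} and the identity
\[
c^m_{m+1}=\sum_{i\leqslant m}(S_{i,m}-S_{i,m+1})_+ .
\]
Let $(k',l')$ be $(k-1,l)$ or $(k,l+1)$, and let $m=m(k,l)\leqslant m'=m(k',l')$. If $m<r\leqslant m'$, then $k-a_rl\geqslant0>k'-a_rl'$, and these two numbers differ by at most $1$. Lemma \ref{lem:agree} then gives $c^m(k,l)=c^{m'}(k,l)$. Hence $c(k,l)\leqslant c^{m'}(k',l')=c(k',l')$, which proves monotonicity. As $c(l,l)=0$, the $c_i$ are nonnegative. Their sum is $l-k$ by definition.

For the last claim, let $F_i=lf_i(k/l)$. These numbers add up to $l-k$ and vanish for $i>m+1$. For $i\leqslant m$ we have $k/l\leqslant a_i$, so concavity gives $F_i\leqslant\min(T_{i,m},T_{i,m+1})$. By Lemma \ref{lem:S} and \eqref{eq:alphabeta},
\[
\sum_{i\leqslant m}|c_i-F_i|\leqslant4q^2+\sum_{i\leqslant m}(T_{i,m}-F_i)=4q^2+F_{m+1}\leqslant4q^2+\frac lq.
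\]
Since the totals agree, $|c_{m+1}-F_{m+1}|$ has the same bound.
\end{proof}

\begin{prop}\label{prop:B}
The sets \eqref{eq:Y} form a nested family contained in $[L^{-4},1-L^{-4}]$, and distinct nodes are at distance at least $L^{-4}$. Moreover, $U_{k,l}\geqslant\kappa_{k,l}-2$ on $Y(k,l)$, and
\begin{equation}\label{eq:disc}
\big|\#\big(Y(k,l)\cap[0,y]\big)-\mu_{k,l}([0,y])\big|\leqslant CL^{7/8},\qquad0\leqslant y\leqslant1.
\end{equation}
\end{prop}

\begin{proof}
Let $k'=k+l_0$, $l'=l+l_0\leqslant11L$ and $c_i=c_i(k',l')$. By Lemma \ref{lem:c} we have $0\leqslant c_i\leqslant L$, so the nodes with index $i$ lie in $[a_{i-1}^2-L^{-3},a_{i-1}^2-L^{-4}]$. By \eqref{eq:gaps}, each band has length at least $q^{-3}\geqslant2L^{-3}$. These nodes are therefore inside the $i$--th band, and the first sentence follows from Lemma \ref{lem:c}.

If $c_i>0$, then $i\leqslant m(k',l')+1$, and so $a_{i-1}\geqslant k'/l'\geqslant k/l$. Every node thus satisfies $\eta\geqslant k^2/l^2-L^{-3}$, and also $\eta\geqslant1/(2q^2)$. Lemma \ref{lem:equilibrium} gives
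\[
\kappa_{k,l}-U_{k,l}(\eta)\leqslant L^{-3}\cdot2q^2L\leqslant2.
\]

Each band has $\mu_{k',l'}$--mass at most $l'/q$. By Lemma \ref{lem:c}, \eqref{eq:disc} holds with $\mu_{k',l'}$ in place of $\mu_{k,l}$ and with the bound $3l'/q+8q^2\leqslant CL^{7/8}$. Finally, by \eqref{eq:mu}, both $\mu_{k,l'}-\mu_{k,l}$ and $\mu_{k,l'}-\mu_{k',l'}$ are positive measures, and their mass is $l_0\leqslant10L^{7/8}$.
\end{proof}

\section{Comparison of the integrals in bands with the central values}\label{sec:C}
We now turn to the explicit permutations \eqref{eq:halving}. Fix $p\in\{0,1\}$ and $1\leqslant j\leqslant L$, and let
\begin{equation}\label{eq:kl}
(k,l)=(0,j)\ \text{ if }p=0,\qquad(k,l)=(L-j,L)\ \text{ if }p=1.
\end{equation}
Let $\mathcal J=\sigma^p(\{1,\ldots,j\})$, let $\mathcal B$ be the union of the bands $[r-1,r]$ with $r\in\mathcal J$, and let $H=\lceil\log_2L\rceil$. The function $K(x)=\log|\sin\frac{\pi x}{2L}|$ has period $2L$, is concave between its singularities, and satisfies
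\begin{gather}
\log|h(x)-h(z)|=K(x-z)+K(x+z),\label{eq:kernel}\\
\log\frac{\operatorname{dist}(x,2L\mathbb Z)}L\leqslant K(x)\leqslant0.\label{eq:Kbound}
\end{gather}

\begin{lemma}[Comparison of the measure with the bands]\label{lem:bands}
The set $h(\mathcal B)$ is contained in the support of $\mu_{k,l}$, and for all $y\in[0,1]$
\[
\Big|\int_{\mathcal B}\log|y-h(x)|\,dx-\int\log|y-s|\,d\mu_{k,l}(s)\Big|\leqslant E:=2H\log L+4.
\]
\end{lemma}

\begin{proof}
We attach an integer to each interval that appears when $[0,L]$ is repeatedly halved:
\[
j_{[0,L]}=j,\qquad j_{I'}=G_I(j_I),\qquad j_{I''}=j_I-j_{I'}.
\]
Let $\lambda_I$ be the measure $w^p_\tau\,dx$ on $I$, with $\tau$ chosen so that its mass is $j_I$. Let $\lambda_g$ be the sum of the $\lambda_I$ over the partition obtained after $g$ rounds of halving, in which intervals of length $1$ are left unchanged. Then $\lambda_0=w^p_j\,dx$. By \eqref{eq:halving}, $j_{[r-1,r]}$ is $1$ if $r\in\mathcal J$ and $0$ otherwise, so $\lambda_H$ is Lebesgue measure on $\mathcal B$.

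When $I$ is halved, the mass of $I'$ is rounded down and that of $I''$ is rounded up by the same amount, which is less than $1$. As $w^p_\tau$ is monotone in $\tau$, the density does not increase anywhere on $I'$ and does not decrease anywhere on $I''$. Hence
\[
D_g(x)=(\lambda_{g+1}-\lambda_g)([0,x])\quad\text{satisfies}\quad-1\leqslant D_g\leqslant0,\quad D_g(0)=D_g(L)=0.
\]
In particular $\lambda_H([0,x])\leqslant\lambda_0([0,x])$. The support of $\lambda_0$ is an interval ending at $L$, so this proves the first claim.

Let $\widetilde K=\max(K,-\log L)$. Over a period, its total increase and its total decrease are both equal to $\log L$. Integrating by parts, for every real $z$,
\[
\Big|\int\widetilde K(x-z)\,d(\lambda_{g+1}-\lambda_g)\Big|=\Big|\int_0^LD_g(x)\widetilde K'(x-z)\,dx\Big|\leqslant\log L.
\]
By \eqref{eq:Kbound}, the integral of $\widetilde K-K\geqslant0$ over a period is at most $2$, and $\lambda_H-\lambda_0$ has a density bounded by $1$. Thus $|\int K(x-z)\,d(\lambda_H-\lambda_0)|\leqslant H\log L+2$, and we conclude with \eqref{eq:kernel}.
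\end{proof}

\begin{lemma}[Comparison of the bands with their central points]\label{lem:mid}
For $z\in\mathbb R$ let
\[
e_r=K(r-1/2-z)-\int_{r-1}^rK(x-z)\,dx.
\]
Then $e_r\geqslant0$ unless $z\in(r-1,r)+2L\mathbb Z$. Moreover, $\sum_{r\in\mathcal R}e_r\leqslant1$ for every $\mathcal R\subseteq\{1,\ldots,2L\}$.
\end{lemma}

\begin{proof}
The first claim is the midpoint inequality for concave functions. For the second one we may assume, by periodicity and continuity, that $z=r_0-1/2+u$ with $1\leqslant r_0\leqslant2L$ and $0<|u|<1/2$. The product formula for roots of unity reads
\[
\prod_{r=1}^{2L}2\Big|\sin\frac{\pi(r-1/2-z)}{2L}\Big|=2|\sin\pi u|,
\]
and $\int_0^{2L}K=-2L\log2$. Hence $\sum_{r=1}^{2L}e_r=\log|2\sin\pi u|<1$, which settles the case $r_0\in\mathcal R$. If $r_0\notin\mathcal R$, the sum is at most
\[
\sum_{r\neq r_0}e_r=\log\frac{2|\sin\pi u|}{|\sin\frac{\pi u}{2L}|}+\int_{r_0-1}^{r_0}K(x-z)\,dx\leqslant\log(4L)+\log\frac\pi{2L}-1<1.\qedhere
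\]
\end{proof}

\section{The numerator and the denominator of the Lagrange functions}\label{sec:D}

\begin{prop}\label{prop:general}
The Lebesgue constant of the set \eqref{eq:Y} for $V(k,l)$ is at most $\exp(CL^{7/8}\log L)$.
\end{prop}

\begin{proof}
Write $Y=Y(k,l)$ and $\psi_y(s)=\log\max(|y-s|,L^{-4})$. By \eqref{eq:mu}, an interval of length $u$ has $\mu_{k,l}$--mass at most $CL\sqrt u$. Hence
\[
0\leqslant\int\big(\psi_y(s)-\log|y-s|\big)\,d\mu_{k,l}(s)\leqslant\int_0^{L^{-4}}CL\sqrt u\,\frac{du}u\leqslant C.
\]
The total variation of $\psi_y$ on $[0,1]$ is at most $8\log L$. Integration by parts and \eqref{eq:disc} then give, for $0<y\leqslant1$,
\[
\Big|k\log y+\sum_{\xi\in Y}\psi_y(\xi)-U_{k,l}(y)\Big|\leqslant CL^{7/8}\log L.
\]
Each term of the sum lies in $[-4\log L,0]$, so we may drop the one with $\xi=\eta$. Since $\log|y-\xi|\leqslant\psi_y(\xi)$, the modulus of the numerator of \eqref{eq:lagrange} is at most $\exp(\kappa_{k,l}+CL^{7/8}\log L)$. By Proposition \ref{prop:B}, $\log|\eta-\xi|=\psi_\eta(\xi)$ for $\xi\neq\eta$, and $U_{k,l}(\eta)\geqslant\kappa_{k,l}-2$. So the modulus of the denominator is at least $\exp(\kappa_{k,l}-CL^{7/8}\log L)$. It remains to sum over at most $L$ nodes.
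\end{proof}

\begin{prop}\label{prop:halving}
For the permutations \eqref{eq:halving} and $(k,l)$ as in \eqref{eq:kl}, the Lebesgue constant of $Y^p(k,l)$ for $V(k,l)$ is at most $e^{14}L^{4H+3}$.
\end{prop}

\begin{proof}
Let $\eta=\eta_{r_1}$ with $r_1\in\mathcal J$, and let $\mathcal R=\mathcal J\setminus\{r_1\}$. By \eqref{eq:kernel} and \eqref{eq:Kbound},
\begin{equation}\label{eq:oneband}
-2\log(2eL)\leqslant\int_{r_1-1}^{r_1}\log|y-h(x)|\,dx\leqslant0.
\end{equation}
For the numerator, we apply Lemma \ref{lem:mid} to both terms of \eqref{eq:kernel}, and then \eqref{eq:oneband} and Lemma \ref{lem:bands}. This gives
\begin{align*}
k\log y+\sum_{r\in\mathcal R}\log|y-\eta_r|&\leqslant U_{k,l}(y)+E+2+2\log(2eL)\\
&\leqslant\kappa_{k,l}+E+2\log L+6.
\end{align*}
For the denominator, note that the points $\pm(r_1-1/2)$ do not belong, modulo $2L$, to any band with index in $\mathcal R$. All the $e_r$ involved are then nonnegative, and
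\[
k\log\eta+\sum_{r\in\mathcal R}\log|\eta-\eta_r|\geqslant U_{k,l}(\eta)-E=\kappa_{k,l}-E,
\]
because $\eta$ is in the support of $\mu_{k,l}$. Therefore $\|\varphi_\eta\|\leqslant e^{2E+6}L^2=e^{14}L^{4H+2}$.
\end{proof}

\begin{prop}\label{prop:leja}
For the permutations \eqref{eq:leja} and $(k,l)$ as in \eqref{eq:kl}, the Lebesgue constant of $Y^p(k,l)$ for $V(k,l)$ is at most $8L^2(4L^2)^p(1+\log L)^2$.
\end{prop}

\begin{proof}
Let $u=y$ and $w=1$ if $p=0$, and let $u=1/y$ and $w(u)=u^{1-L}$ if $p=1$. In the variable $u$, \eqref{eq:leja} is the ordering of Lemma \ref{lem:leja} and \eqref{eq:lagrange} is the function estimated there. The set of all Chebyshev nodes has diameter at most $(4L^2)^p$ in this variable, since $\eta_1\geqslant1/(4L^2)$. Its gaps are at least
\[
\eta_{r+1}-\eta_r=\sin\frac\pi{2L}\,\sin\frac{\pi r}L\geqslant\frac{2\min(r,L-r)}{L^2}.
\]
In the notation of that lemma, $\sum_m1/\delta_m\leqslant2L^2(1+\log L)$. Hence $\sum_\eta|\varphi_\eta|\leqslant8L^2(4L^2)^p(1+\log L)$ at all $L$ Chebyshev nodes. The elements of $V(k,l)$ have degree less than $L$, and the Lebesgue constant of the Chebyshev nodes is at most $1+\log L$ \cite{Rivlin}.
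\end{proof}

\section{Proof of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{th:main}]
Propositions \ref{prop:cone} and \ref{prop:general} show, by induction on $d$, that $X^d_m$ is unisolvent and $\Lambda(X^d_m)\leqslant\exp(C_dL^{7/8}\log L)$ for all $m\leqslant n$. This proves the theorem for the simplex.

Every $t\in X^d_n$ has the form $t_r=y_ry_{r+1}\cdots y_d$ with all $y_i\in[L^{-4},1-L^{-4}]$. So $t_r-t_{r-1}\geqslant L^{-4d}$ for $1\leqslant r\leqslant d+1$, and Proposition \ref{prop:sphere} applies with $\delta=L^{-2d(d+1)}$. This proves the theorem for the sphere and the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
Let $\Lambda_p$, $p=0,1$, be the bounds of Proposition \ref{prop:halving} in case (1) and those of Proposition \ref{prop:leja} in case (2). Proposition \ref{prop:cone} gives $\Lambda(X^2_n)\leqslant2L\Lambda_0\Lambda_1$, which is the claim for the triangle.

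For the sphere and the disk we also need the degrees $n-1$ and $n-2$. If $yf(y)$ is a polynomial of degree at most $L$ that vanishes at $0$, the mean value theorem and Markov's inequality give $\|f\|\leqslant\|(yf)'\|\leqslant2L^2\|yf\|$. For $i=1,2$ we have
\[
y^iV(k,L-i)=V(k+i,L),\qquad Y^1(k,L-i)=Y^1(k+i,L).
\]
The Lebesgue constant of $Y^1(k,L-i)$ for $V(k,L-i)$ is thus at most $4L^4\Lambda_1$. By Proposition \ref{prop:cone}, we can take $\Gamma=8L^5\Lambda_0\Lambda_1$ in Proposition \ref{prop:sphere}. At a node $t=(ys,y)$, the product in that proposition is $y\sqrt{1-y}\sqrt{s(1-s)}\geqslant L^{-3}/C$. We conclude that $\Lambda(X_N)\leqslant C(L^8\Lambda_0\Lambda_1)^4$. This is at most $N^{C\log N}$ in case (1), and at most $CL^{56}(1+\log L)^{16}$ in case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first claim follows from
\[
\operatorname{dist}(f,\mathcal P_N(\Omega))\leqslant\|f-I_Nf\|\leqslant(1+\Lambda(X_N))\operatorname{dist}(f,\mathcal P_N(\Omega)).
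\]
For any set $Z$ of $D_N$ points, $W(Z)/W(X_N)$ is the modulus of the determinant of the Lagrange functions of $X_N$ evaluated at $Z$. The row of each point of $Z$ has $\ell^1$ norm at most $\Lambda(X_N)$. Hence $\max W\leqslant\Lambda(X_N)^{D_N}W(X_N)$.
\end{proof}

\appendix

\section{The equilibrium measures}
The following facts are classical, see \cite{ST}. We include a proof for the reader's convenience.

\begin{lemma}\label{lem:equilibrium}
Let $0\leqslant k<l$ and $a=k/l$. The measure $\mu_{k,l}$ has mass $l-k$. The function $U_{k,l}$ is continuous on $(0,1]$ and constant on $[a^2,1]$, and $0\leqslant U_{k,l}'(y)\leqslant l/y$ for $0<y<a^2$.
\end{lemma}

\begin{proof}
Recall that the arcsine measure $d\omega=ds/(\pi\sqrt{(s-u)(v-s)})$ of an interval $[u,v]$ has mass $1$. Its potential $\int\log|y-s|\,d\omega(s)$ is continuous and is constant on $[u,v]$. Outside the interval its derivative is $\pm((y-u)(y-v))^{-1/2}$, with the plus sign on the right.

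Let $\omega$ be the arcsine measure of $[a^2,1]$. The substitution $s=\sin^2\theta$ in \eqref{eq:mu} gives $d\mu_{k,l}=l(1-a^2/s)\,d\omega$, which settles the case $k=0$. For $k>0$ we get $\mu_{k,l}=l\omega-k\nu$, where $d\nu=(a/s)\,d\omega$ is the image under $s\mapsto1/s$ of the arcsine measure $\omega^*$ of $[1,a^{-2}]$. So the mass is $l-k$, and
\[
U_{k,l}(y)=l\int\log|y-s|\,d\omega(s)-k\int\log|y^{-1}-s|\,d\omega^*(s)+\text{constant}.
\]
This is constant on $[a^2,1]$. For $0<y<a^2$,
\[
U_{k,l}'(y)=\frac{-l+ka/y}{\sqrt{(a^2-y)(1-y)}}=\frac ly\sqrt{\frac{a^2-y}{1-y}}.\qedhere
\]
\end{proof}

\section{Weighted Leja orderings}
The idea of the next proof, going backwards through the sequence while keeping one reference point on each side of the node, is due to Andrievskii and Nazarov \cite{AN}.

\begin{lemma}\label{lem:leja}
Let $Z=\{u_1,\ldots,u_L\}\subseteq\mathbb R$ and let $w>0$ on $Z$. Assume that for each $i$ the function $M_i(u)=w(u)\prod_{r<i}|u-u_r|$ attains its maximum over $Z$ at $u_i$. Let $\delta_m$ be the distance from $u_m$ to $Z\setminus\{u_m\}$. Then, for $m\leqslant j$ and $u\in Z\setminus\{u_1,\ldots,u_j\}$,
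\[
\frac{w(u)}{w(u_m)}\prod_{\substack{i\leqslant j\\ i\neq m}}\frac{|u-u_i|}{|u_m-u_i|}\leqslant\frac{4|u-u_m|}{\delta_m}.
\]
\end{lemma}

\begin{proof}
Translate so that $u_m=0$. For $m<i\leqslant j+1$, let $a_i$ and $-b_i$ be the positive and the negative element of $\{u\}\cup\{u_r:\ i\leqslant r\leqslant j\}$ closest to $0$, with $a_i=\infty$ or $b_i=\infty$ if there is none. Define $\gamma_i$ by $1/\gamma_i=1/a_i+1/b_i$. Let $\pi_i$ be the probability measure with mass $\gamma_i/a_i$ at $a_i$ and mass $\gamma_i/b_i$ at $-b_i$. We claim that
\begin{equation}\label{eq:step}
\int|x-u_i|\,d\pi_{i+1}(x)\leqslant|u_i|\Big(\frac{\gamma_{i+1}}{\gamma_i}\Big)^2,\qquad m<i\leqslant j.
\end{equation}
By symmetry we may assume that $z=u_i>0$. Write $a,b,\gamma$ for the values with index $i+1$. If $z>a$, then $\gamma_i=\gamma$, and the integral is at most $z$ because $\pi_{i+1}$ has nonnegative mean. If $z<a$, then $1/\gamma_i=1/z+1/b$, and the integral is at most
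\[
\gamma\Big(1-\frac za\Big)+\gamma\Big(1+\frac zb\Big)=z\Big(\frac{2\gamma}{\gamma_i}-1\Big)\leqslant z\Big(\frac\gamma{\gamma_i}\Big)^2.
\]
This proves \eqref{eq:step}.

In both cases $\pi_i$ is obtained from $\pi_{i+1}$ by moving some mass (possibly none) to $u_i$, where $M_i$ is largest. Let $\Phi_i=\int\log M_i\,d\pi_i$. Since $M_{i+1}(x)=M_i(x)|x-u_i|$, Jensen's inequality and \eqref{eq:step} give
\[
\Phi_i\geqslant\int\log M_i\,d\pi_{i+1}\geqslant\Phi_{i+1}-\log|u_i|-2\log\frac{\gamma_{i+1}}{\gamma_i}.
\]
In the same way, $\int|x|\,d\pi_{m+1}\leqslant2\gamma_{m+1}$ gives $\log M_m(0)\geqslant\Phi_{m+1}-\log(2\gamma_{m+1})$. We add these inequalities, using $\Phi_{j+1}=\log M_{j+1}(u)$, $\gamma_{j+1}=|u|$ and $\gamma_{m+1}\geqslant\delta_m/2$, and obtain
\[
\frac{M_{j+1}(u)}{|u|\,M_m(0)\prod_{m<i\leqslant j}|u_i|}\leqslant\frac{2|u|}{\gamma_{m+1}}\leqslant\frac{4|u|}{\delta_m}.
\]
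The left hand side is the quantity in the statement.
\end{proof}

\end{document}
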